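\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\osc}{osc}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\Large\bf Strong completeness for Langevin dynamics}
\medskip
\centerline{\Large\bf with steep or singular potentials}
\bigskip

\begin{quote}
\noindent{\bf Abstract.}
We determine how fast the force may grow if the underdamped Langevin equation is
to have global solutions for all initial states simultaneously. For a
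nondecreasing function $f$ and in every dimension, this holds for all potentials
$U\ge1$ with $|\nabla U|\le f(U)$ if and only if
$\int_1^\infty E^{-1/4}f(E)^{-1/2}\dd E=\infty$. The critical power is therefore
$3/2$. When the integral converges, we construct a real analytic confining
potential for which exceptional solutions explode arbitrarily early. We also
obtain global flows of diffeomorphisms for two classes of arbitrarily steep
potentials: semiconvex potentials, and particle systems with repulsive cores,
including Lennard-Jones, Coulomb and logarithmic interactions.
\end{quote}

\section{Introduction and main results}

Langevin dynamics describes a mechanical system in contact with a heat bath. It
is a basic model of statistical physics and a standard tool of molecular
simulation and sampling; see \cite{LeSt,Pav} for background. Given a potential
$U$ on an open set $D\subset\R^d$, the position $q$ and momentum $p$ satisfy the
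stochastic differential equation (SDE)
\begin{equation}\label{sde}
\left\{
\begin{aligned}
\mathrm{d}q(t)&=p(t)\dd t,\\
\mathrm{d}p(t)&=-\nabla U(q(t))\dd t-\gamma p(t)\dd t+\mathrm{d}W(t),
\end{aligned}
\right.
\end{equation}
where $\gamma\ge0$, $W=\sigma B$, $\sigma>0$ and $B$ is a standard
$d$-dimensional Brownian motion. We call $U$ \emph{admissible} if
$U\in C^2(D)$, $U\ge1$, and each set $\{q\in D:U(q)\le E\}$ is closed in $\R^d$.
The last condition says that $U$ tends to infinity at $\partial D$, and it is
void when $D=\R^d$. The generator of \eqref{sde} maps the energy
\[
H(q,p):=\tfrac12|p|^2+U(q)
\]
to $\sigma^2d/2-\gamma|p|^2$. By Khasminskii's test \cite{Kh}, for every
admissible potential and every fixed initial state, the solution almost surely
exists for all time.

The null set in this statement depends on the initial state. An SDE is called
strongly complete if one null set serves for all initial states. This is the
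property needed to regard the solutions as a stochastic flow or as a random
dynamical system. It holds for globally Lipschitz coefficients \cite{Ku}, and
general sufficient conditions in terms of the derivative flow are due to Li
\cite{Li}. Elworthy \cite{El} showed that it does not follow from non-explosion.
Li and Scheutzow \cite{LiS} gave a counterexample with bounded smooth
coefficients, and Leimbach and Scheutzow \cite{LeS} gave one with additive noise.
For additive noise, Scheutzow and Schulze \cite{SS} and Li and Ying \cite{LY}
proved strong completeness under bounds on the radial and rotational parts of the
drift. Recently Chemnitz, Engel and Scheutzow \cite{CES} studied a planar
Ornstein--Uhlenbeck process rotating with angular velocity $\rho(r)$ at radius
$r$. Under regularity assumptions on $\rho$, they proved that it is strongly
complete exactly when $\int^\infty|\rho'(r)|^{-1/3}\dd r=\infty$. In particular,
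additive noise can destroy the completeness of a deterministic flow. Their noise
acts on both coordinates and their drift is rotation invariant, so their model is
not of the form \eqref{sde}.

For \eqref{sde} itself, Zhang \cite{Zh} and Cox, Hutzenthaler and Jentzen
\cite[Section 4.5]{CHJ} obtained strong completeness when the local Lipschitz
constant of $\nabla U$ is controlled linearly by a Lyapunov function of energy
type. The latter authors point out that strong completeness is unclear in general
for this equation, even though the noise is additive. Subtracting $W$ from $p$ and
applying Gronwall's inequality settles the case $|\nabla U|\le CU$. The radial
conditions of \cite{SS,LY} involve the term $p\cdot\nabla U(q)$, and so allow only
linear or Osgood-type growth of the force in $|q|$. None of these conditions
allows a singular potential. Langevin dynamics with Lennard-Jones and Coulomb
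interactions is known to be geometrically ergodic \cite{HM,LM}, but those results
concern one initial state at a time. To our knowledge it has been open whether
these systems are strongly complete, and even whether strong completeness can fail
for any admissible potential. We answer both questions and find the exact growth
condition on the force.

Since the noise is additive, \eqref{sde} is an ordinary differential equation for
$(q,p-W)$. For every continuous path $W$, starting time $s\ge0$ and state
$z\in D\times\R^d$, it has a unique maximal solution $\varphi_{s,t}(z)$,
$s\le t<\zeta(s,z)$.

\begin{definition}
Equation \eqref{sde} is \emph{strongly complete} if, almost surely,
$\zeta(0,z)=\infty$ for all $z\in D\times\R^d$. It has a \emph{global flow} if,
almost surely, $\varphi_{s,t}$ is a $C^1$ diffeomorphism of $D\times\R^d$ onto
itself for all $0\le s\le t<\infty$.
\end{definition}

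A global flow clearly implies strong completeness. Throughout the paper
$f:[1,\infty)\to(0,\infty)$ denotes a nondecreasing function, with no further
regularity, and
\begin{equation}\label{test}
I(f):=\int_1^\infty\frac{\mathrm{d}E}{E^{1/4}f(E)^{1/2}}.
\end{equation}
We begin with the sufficient condition.

\begin{theorem}\label{suff}
Suppose that $U$ is admissible and $|\nabla U(q)|\le f(U(q)+|q|^2)$ on $D$, where
$I(f)=\infty$. Then \eqref{sde} has a global flow.
\end{theorem}

The next theorem shows that the condition on $f$ cannot be weakened, even for one
particle on the line.

\begin{theorem}\label{nec}
Suppose that $I(f)<\infty$ and $d\ge1$. Then there are a constant $c>0$ and a real
analytic potential $U$ on $\R^d$, with
\[
U(q)\ge\max\{1,c|q|\},\qquad|\nabla U(q)|\le f(U(q)),\qquad q\in\R^d,
\]
such that for every $\gamma\ge0$ and $\sigma>0$,
\[
\inf_{z\in\R^{2d}}\zeta(0,z)=0\qquad\text{almost surely}.
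\]
\end{theorem}

For this potential the Gibbs density $e^{-\beta H}$ is integrable for every
$\beta>0$, and all solutions of the equation without noise exist for all $t\ge0$.
By Fubini's theorem, the exploding initial states almost surely form a Lebesgue
null set. Together, the two theorems give an integral test.

\begin{corollary}\label{iff}
Fix $d\ge1$, $\gamma\ge0$ and $\sigma>0$. Equation \eqref{sde} is strongly complete
for every admissible $U$ satisfying $|\nabla U|\le f(U)$ if and only if
$I(f)=\infty$. For $f(E)=CE^a$ with $a\ge0$ this means $a\le3/2$. For
$f(E)=CE^{3/2}\log^b(1+E)$ with $b\ge0$ it means $b\le2$.
\end{corollary}

Corollary \ref{iff} concerns the whole class of potentials with a given growth
bound. A potential with suitable geometry can be much steeper. Our first result of
this kind assumes only a lower bound on the Hessian.

\begin{theorem}\label{convex}
Suppose that $D$ is convex, $U$ is admissible and $\nabla^2U\ge-K\,\mathrm{Id}$ for
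some $K\ge0$. Then \eqref{sde} has a global flow.
\end{theorem}

Next consider $N\ge2$ particles in $\R^k$, $k\ge1$, with masses $m_i>0$ and
positions $x_i$. In the coordinates $q_i=\sqrt{m_i}\,x_i$ their Langevin dynamics
has the form \eqref{sde} with $d=Nk$.

\begin{theorem}\label{particles}
Let $D$ be an open subset of $\{q:x_i\ne x_j\text{ for all }i\ne j\}$, and let
\[
U(q)=V(q)+\sum_{i<j}\phi_{ij}(|x_i-x_j|)
\]
be admissible, where $V\in C^2(D)$ and $\phi_{ij}\in C^2((0,\infty))$. Suppose that
\begin{itemize}
\item[\rm(i)] $|\nabla V(q)|\le f(U(q)+|q|^2)$ on $D$, where $I(f)=\infty$;
\item[\rm(ii)] there are $a,b>0$ such that $\phi_{ij}'(r)\le b-a/r$ for all $r>0$
and $i<j$.
\end{itemize}
Then \eqref{sde} has a global flow. In particular, almost surely no initial state
leads to a collision.
\end{theorem}

Condition (ii) holds for the Lennard-Jones potential and for positive multiples of
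$r^{-s}$, $s>0$, and of $-\log r$. Near a collision the force has order $U^2$ for
the Coulomb potential $1/r$, and is exponential in $U$ for $-\log r$. Both cases
lie beyond the range of Theorem \ref{suff}.

\begin{remark}
On $\R^d$, Theorem \ref{suff} allows the Hessian to grow like the square of
$\tilde U:=U+|q|^2$. Indeed, suppose that $\|\nabla^2\tilde U\|\le C\tilde U^2$, and
move from $q$ along the ray with direction $-\nabla\tilde U(q)$. While $\tilde U$
decreases, its second derivative along the ray is at most $C\tilde U(q)^2$. It
therefore drops by at least $|\nabla\tilde U(q)|^2/(2C\tilde U(q)^2)$. Since
$\tilde U>0$, this gives $|\nabla\tilde U|^2\le2C\tilde U^3$, and so
$|\nabla U|\le C'\tilde U^{3/2}$. In particular, every polynomial $U\ge1$ of degree
at most six is covered. We do not know whether strong completeness can fail for a
polynomial of higher degree.
\end{remark}

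We now outline the proofs. The positive results follow from one criterion,
Proposition \ref{crit1}. As in \cite{SS,LY} we argue path by path, and as in
\cite{LY} we bound from below the time needed to pass from one level to the next.
We cut time into pieces on which the impulse $\int|\nabla U|\dd t$ is at most the
maximal speed. An estimate for Brownian oscillations that is uniform over all
partitions then bounds the gain in energy by means of the total impulse, with no
logarithmic loss. The total impulse is controlled by a test function
$Z(q)\cdot p$. For Theorem \ref{particles}, $Z$ is a weighted version of the vector
field used by Lu and Mattingly \cite{LM}, and we exploit the convexity familiar
from Morawetz estimates.

For Theorem \ref{nec} we use a potential with an infinite row of slowly rising
hills. A solution leaving one hilltop gets over the next if the noise happens to
push it forward during the crossing. By the intermediate value theorem, some
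solution leaves just when such a push occurs. The idea of selecting new points of
a connected set at successive steps comes from \cite{CSS} and is used to prove
explosion in \cite{CES}. Shaping a potential so that a given forcing produces
unbounded motion goes back to Littlewood \cite{Lit}.

Section 2 contains one criterion for a global flow and one for explosion. The
theorems are deduced from them in Section 3. The letters $c$ and $C$ denote
positive constants that may change from line to line.

\section{Criteria for strong completeness and for explosion}

We shall use \eqref{test} in dyadic form. Put $g_k:=2^{3k/4}f(2^k)^{-1/2}$ for
$k\ge0$. The part of $I(f)$ over $[2^k,2^{k+1}]$ lies between $g_{k+1}/2$ and $g_k$,
so
\begin{equation}\label{dyadic}
I(f)=\infty\quad\Longleftrightarrow\quad\sum_{k\ge0}g_k=\infty.
\end{equation}

The first criterion is used for Theorems \ref{suff}, \ref{convex} and
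\ref{particles}. Write $DZ$ for the Jacobian matrix of a vector field $Z$. When
$\eta=0$, the left side of (ii) below is the derivative of the test function
$Z(q)\cdot p$ along the Hamiltonian flow.

\begin{proposition}\label{crit1}
Let $U$ be admissible. Suppose that there are $Z\in C^1(D;\R^d)$, constants
$C_0,\eta_0>0$ and a function $f$ with $I(f)=\infty$ such that, for all $q\in D$,
$p\in\R^d$ and $\eta\in\R^d$ with $|\eta|\le\eta_0$,
\begin{itemize}
\item[\rm(i)] $|Z(q)|\le C_0(U(q)+|q|^2)$;
\item[\rm(ii)] $(p-\eta)\cdot DZ(q)p-Z(q)\cdot\nabla U(q)
\ge|\nabla U(q)|-f(H(q,p)+|q|^2)$.
\end{itemize}
Then \eqref{sde} has a global flow.
\end{proposition}

We prepare the proof with two lemmas. The first contains all that is needed about
the noise. Let $\osc[a,b]:=\sup_{s,t\in[a,b]}|W(t)-W(s)|$.

\begin{lemma}\label{osc}
Almost surely, for every integer $T\ge1$ there is $C_T<\infty$ such that
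\begin{equation}\label{oscbd}
\sum_{i=1}^n\osc[t_{i-1},t_i]\le C_T\big(1+\sqrt{n(t_n-t_0)}\big)
\end{equation}
for all $n\ge1$ and $0\le t_0<\dots<t_n\le T$.
\end{lemma}

\begin{proof}
For $j\ge0$ put $h=4^{-j}$. Call the intervals $[kh,(k+1)h]$ cells, and set
\[
Y_{j,k}:=h^{-1/6}\sup_{kh\le s<t\le(k+1)h}\frac{|W(t)-W(s)|}{(t-s)^{1/3}}.
\]
For fixed $j$ these variables are independent. By scaling they have a common law
that does not depend on $j$, and this law has all moments. Let
$\mu:=\mathbf{E}[Y_{0,0}^3]$. Divide $[0,T]$ into $T2^j$ blocks, each consisting of
$2^j$ consecutive cells. By Markov's inequality for the fourth central moment, the
sum of $Y_{j,k}^3$ over a given block exceeds $(\mu+1)2^j$ with probability at most
$C4^{-j}$. By the Borel--Cantelli lemma, there is almost surely a finite $C_1$ such
that, for every $j$, every block sum is at most $C_12^j$.

Let $\tau=t_n-t_0$, and refine the partition by adding the multiples of $h$ in
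$(t_0,t_n)$. This does not decrease the sum in \eqref{oscbd}, and it produces at
most $n+\tau/h+1$ pieces. A piece of length $\lambda h$ in the $k$th cell has
oscillation at most
\[
\sqrt h\,Y_{j,k}\lambda^{1/3}\le\sqrt h\,(\lambda Y_{j,k}^3+1).
\]
The numbers $\lambda$ belonging to one cell sum to at most one, and $(t_0,t_n)$
meets at most $2^j\tau+2$ blocks. Hence the sum in \eqref{oscbd} is at most
\[
\sqrt h\,\big[C_12^j(2^j\tau+2)+n+\tau/h+1\big]
=(C_1+1)\frac{\tau}{\sqrt h}+2C_1+(n+1)\sqrt h.
\]
It remains to choose $j$ so that $h\le\tau/(nT)<4h$.
\end{proof}

The next lemma is deterministic. It allows either sign of $\gamma$, so that we can
later reverse time. Along a solution we write $H(t)=H(q(t),p(t))$.

\begin{lemma}\label{energy}
Let $\gamma\in\R$, and let $W$ be a continuous path satisfying \eqref{oscbd}.
Suppose that a solution of \eqref{sde} satisfies $H\le E$ on $[s,t]\subset[0,T]$.
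Put $\tau=t-s$ and $\Lambda=\int_s^t|\nabla U(q(u))|\dd u$. Then
\[
H(t)-H(s)\le C\big(E^{1/2}+E^{1/4}\sqrt{\tau\Lambda}+\tau E\big),
\]
where $C$ depends only on $T$, $C_T$ and $\gamma$.
\end{lemma}

\begin{proof}
Let $v=\sqrt{2E}$, so that $v\ge1$ and $|p|\le v$ on $[s,t]$. Split $[s,t]$ into
$n=\lfloor\Lambda/v\rfloor+1$ intervals, on each of which the integral of
$|\nabla U(q)|$ is at most $v$. On such an interval $[a,b]$ put
$\eta(u)=W(u)-W(a)$ and $w=p-\eta$. Then $w$ is $C^1$ and
\[
\frac{\mathrm{d}}{\mathrm{d}u}\Big(\tfrac12|w|^2+U(q)\Big)
=\eta\cdot\nabla U(q)-\gamma\,w\cdot p.
\]
Also $w(a)=p(a)$ and
$\frac12|p|^2-\frac12|w|^2=p\cdot\eta-\frac12|\eta|^2\le v|\eta|$. By \eqref{oscbd}
we have $|\eta|\le C$, and so $|w\cdot p|\le CE$. It follows that
\[
H(b)-H(a)\le2v\osc[a,b]+C(b-a)E.
\]
Summing over the intervals and using \eqref{oscbd} again, we obtain
\[
H(t)-H(s)\le2C_Tv\big(1+\sqrt{\tau(1+\Lambda/v)}\big)+C\tau E,
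\]
which gives the assertion.
\end{proof}

\begin{proof}[Proof of Proposition \ref{crit1}]
Fix a path as in Lemma \ref{osc}, and allow $\gamma\in\R$. Suppose that a solution
started at some time $s$ has lifetime $\zeta\le T$. Then $H$ is unbounded on
$[s,\zeta)$. Otherwise $p$ and $q$ would be bounded, and by admissibility the
solution would stay in a compact subset of $D\times\R^d$ and could be continued.

For large $k$ let $t_k$ be the first time at which $H=2^k$, and put
$\tau_k=t_k-t_{k-1}$. Then $\sum_k\tau_k<\infty$. Write $E=2^k$. The constants below
may depend on the path and on the solution, but not on $k$. On $[s,t_k]$ we have
$H\le E$ and $|q|\le|q(s)|+T\sqrt{2E}$. Thus there is an integer $m\ge0$,
independent of $k$, such that $H+|q|^2\le2^{k+m}$ there.

On $[t_{k-1},t_k]$ define
\[
\eta(u)=W(u)-W(t_{k-1}),\qquad G(u)=Z(q(u))\cdot(p(u)-\eta(u)).
\]
Since $\tau_k\to0$ and $W$ is uniformly continuous on $[0,T]$, we have
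$|\eta|\le\eta_0$ for large $k$. Conditions (i) and (ii) give $|G|\le CE^{3/2}$ and
\[
G'=(p-\eta)\cdot DZ\,p-Z\cdot\nabla U-\gamma Z\cdot p
\ge|\nabla U|-f(2^{k+m})-CE^{3/2}.
\]
Integration yields
\[
\int_{t_{k-1}}^{t_k}|\nabla U(q(u))|\dd u\le CE^{3/2}+\tau_kf(2^{k+m}).
\]
Since $H(t_k)-H(t_{k-1})=E/2$, Lemma \ref{energy} now shows that
\[
E/2\le C\big(E^{1/2}+\sqrt{\tau_k}\,E+\tau_kE\big)+CE^{1/4}\tau_kf(2^{k+m})^{1/2}.
\]
The first term on the right is at most $E/4$ for large $k$. Hence
$\tau_k\ge c\,g_{k+m}$, and \eqref{dyadic} contradicts $\sum_k\tau_k<\infty$. So
every solution is global forward in time.

For fixed $t$, the function $u\mapsto(q(t-u),-p(t-u))$ solves \eqref{sde} with
$-\gamma$ in place of $\gamma$ and with driving path $W(t)-W(t-u)$. This path,
extended as a constant for $u\ge t$, also satisfies \eqref{oscbd}. By the argument
above, every solution can therefore be continued backward to time zero. Thus each
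$\varphi_{s,t}$ is a bijection. It and its inverse are $C^1$ by differentiable
dependence on initial data for the ordinary differential equation satisfied by
$(q,p-W)$.
\end{proof}

The second criterion is used for Theorem \ref{nec}. Here $d=1$ and $D=\R$. For
$t\ge0$ and $h>0$ define the rescaled increment
\[
W^{t,h}(s):=h^{-1/2}\big(W(t+hs)-W(t)\big),\qquad0\le s\le15,
\]
whose law depends on neither $t$ nor $h$. We say that a solution is \emph{launched
from $x$ at time $u$} if $q(u)=x$ and $p(u)\ge0$.

\begin{proposition}\label{crit2}
Let $U$ be admissible on $\R$, with $U'$ bounded on every half-line $(-\infty,x]$.
Let $c_n\uparrow\infty$, let $h_n>0$ satisfy $\sum_nh_n<\infty$, and let
$A\subset C[0,15]$ be a Borel set with $\pi_0:=\mathbf{P}\{W^{0,1}\in A\}>0$. Suppose
that almost surely there is $n_1$ such that, for all $n\ge n_1$ and $u\in[0,1]$,
every solution launched from $c_n$ at time $u$ has the following properties:
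\begin{itemize}
\item[\rm(i)] its position exceeds $c_n$ at some time in $(u,u+2h_n]$;
\item[\rm(ii)] if $0\le t\le u\le t+2h_n$ and $W^{t,h_n}\in A$, then its position
reaches $c_{n+1}$ by time $t+15h_n$.
\end{itemize}
Then $\inf_{x\in\R}\zeta(0,(x,0))=0$ almost surely.
\end{proposition}

\begin{proof}
Let $q^x$ be the position of the solution started from $(x,0)$ at time zero, and
let $\zeta_x$ be its lifetime. Define
\[
R_t(x):=\sup\{q^x(u):0\le u\le t,\ u<\zeta_x\}\in(-\infty,\infty].
\]
While the position is bounded above, the force is bounded and the solution cannot
explode. Hence $R_t(x)=\infty$ if and only if $\zeta_x\le t$.

The map $R_t:\R\to(-\infty,\infty]$ is continuous. Where $\zeta_x>t$, this is
continuous dependence on the initial state. Where $\zeta_x\le t$, the position
$q^x$ exceeds any given level before time $\zeta_x$, and so do the positions of all
sufficiently close solutions. Moreover, since $U'$ is bounded on $(-\infty,0]$,
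there is $C$, depending on the path but not on $x$, such that $|q^x(u)-x|\le C$ for
$u\le1$ as long as $q^x\le0$. Thus $R_1(x)\to-\infty$ as $x\to-\infty$.

Fix $k$ and put $T_k=0$. For $n\ge k$ define recursively
\[
S_n:=\min\big\{t\in T_n+15h_n\{0,1,2,\dots\}:W^{t,h_n}\in A\big\},\qquad
T_{n+1}:=S_n+15h_n.
\]
The $T_n$ are stopping times. By the strong Markov property, the number of trials
at each step is geometric with mean $1/\pi_0$. So $T^{(k)}:=\lim_nT_n$ has
expectation $15\pi_0^{-1}\sum_{n\ge k}h_n$, and Fatou's lemma gives
$\liminf_kT^{(k)}=0$ almost surely.

Now fix a path outside the exceptional null sets, and let $0<\theta\le1$. Choose
$k\ge n_1$ with $T^{(k)}\le\theta$. Choose $x_-<c_k$ with $R_1(x_-)<c_k$, and put
$J=[x_-,c_k]$. We claim that
\begin{equation}\label{induct}
\max_{x\in J}R_{T_n}(x)\ge c_n,\qquad n\ge k.
\end{equation}
This is clear for $n=k$. Assume it for some $n$, and let $t=S_n+2h_n\in[T_n,1]$.
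Then $R_t(x_-)<c_n\le\max_JR_t$, so there is $x\in J$ with $R_t(x)=c_n$. The $C^1$
function $q^x$ attains its maximum over $[0,t]$ at some time $u$. Its derivative at
$u$ is nonnegative: this follows from maximality if $u>0$, and from the initial
condition if $u=0$. The solution is therefore launched from $c_n$ at time $u$. It
does not exceed $c_n$ up to time $t$, so (i) forces $u>t-2h_n=S_n$. Applying (ii)
to the window starting at $S_n$, we get $R_{T_{n+1}}(x)\ge c_{n+1}$. This proves
\eqref{induct}.

It follows that $R_\theta$ is unbounded on the compact set $J$. By continuity it
equals $\infty$ at some $x\in J$, and then $\zeta_x\le\theta$.
\end{proof}

\section{Proofs of the main results}

\subsection{Proofs of Theorems \ref{suff}, \ref{convex} and \ref{particles}}

In each case we exhibit a vector field $Z$ satisfying the conditions of
Proposition \ref{crit1}.

\begin{proof}[Proof of Theorem \ref{suff}]
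Take $Z=0$. Condition (ii) holds because $U\le H$ and $f$ is nondecreasing.
\end{proof}

\begin{proof}[Proof of Theorem \ref{convex}]
Fix a closed ball in $D$ with centre $q_*$ and radius $r>0$, and let
$Z(q)=-(q-q_*)/r$. Condition (i) of Proposition \ref{crit1} is clear. Given
$q\in D$, choose a unit vector $e$ with $e\cdot\nabla U(q)=|\nabla U(q)|$, and put
$y=q_*+re$. Taylor's formula on the segment from $q$ to $y$ gives
\[
U(y)\ge U(q)+\nabla U(q)\cdot(y-q)-\tfrac K2|y-q|^2.
\]
Since $U$ is positive, and bounded on the ball, it follows that
\[
-Z(q)\cdot\nabla U(q)\ge|\nabla U(q)|-C(1+|q|^2).
\]
For $|\eta|\le1$ we also have
$(p-\eta)\cdot DZ\,p=-(p-\eta)\cdot p/r\ge-C(1+|p|^2)$. So condition (ii) holds with
$\eta_0=1$ and $f(E)=CE$, for which $I(f)=\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{particles}]
Write $\Phi=U-V$, $r_{ij}=|x_i-x_j|$, $e_{ij}=(x_i-x_j)/r_{ij}$,
$\phi_{ji}=\phi_{ij}$ and $m_*=\min_im_i$. Define
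\[
M(q):=\sum_{i<j}m_im_jr_{ij},\qquad
\chi(q):=\sum_{i<j}\big(b-\phi_{ij}'(r_{ij})\big).
\]
By assumption (ii), each summand of $\chi$ is at least $a/r_{ij}$. The function $M$
is convex, its gradient is bounded on $D$, and
$\|\nabla^2M\|\le C\sum_{i<j}r_{ij}^{-1}$. Hence there is $C_1>0$ with
\begin{equation}\label{chi}
\|\nabla^2M\|\le C_1\chi,\qquad|\nabla\Phi|\le C_1(\chi+1).
\end{equation}
Differentiating, we find
\[
\nabla_{q_i}M=m_i^{1/2}\sum_{l\ne i}m_le_{il},\qquad
\nabla_{q_i}\Phi=m_i^{-1/2}\sum_{j\ne i}\phi_{ij}'(r_{ij})e_{ij}.
\]
Therefore $\nabla M\cdot\nabla\Phi=\sum_{i<j}\phi_{ij}'(r_{ij})\theta_{ij}$, where
\[
\theta_{ij}:=m_i+m_j+\sum_{l\ne i,j}m_l\,e_{ij}\cdot(e_{il}-e_{jl}).
\]
For nonzero vectors $y,y'$ we have $(y-y')\cdot(y/|y|-y'/|y'|)\ge0$. Taking
$y=x_i-x_l$ and $y'=x_j-x_l$ shows that every term of the last sum is nonnegative.
Thus $2m_*\le\theta_{ij}\le2\sum_lm_l$, and
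\begin{equation}\label{virial}
-\nabla M\cdot\nabla\Phi\ge2m_*\chi-C.
\end{equation}

Let $\eta_0=(4m_*/C_1)^{1/2}$. Since $\nabla^2M$ is nonnegative definite,
\eqref{chi} gives, for $|\eta|\le\eta_0$,
\begin{equation}\label{square}
(p-\eta)\cdot\nabla^2M\,p
=\big(p-\tfrac\eta2\big)\cdot\nabla^2M\big(p-\tfrac\eta2\big)
-\tfrac14\eta\cdot\nabla^2M\,\eta\ge-m_*\chi.
\end{equation}
Take $Z=(C_1/m_*)\nabla M$. This field is bounded, so condition (i) of Proposition
\ref{crit1} holds. By \eqref{chi}--\eqref{square},
\[
(p-\eta)\cdot DZ\,p-Z\cdot\nabla U\ge C_1\chi-C-C|\nabla V|
\ge|\nabla U|-C(1+|\nabla V|).
\]
By assumption (i) and the bound $f\ge f(1)>0$, the last term is at most
$Cf(H+|q|^2)$ in absolute value. Since $I(Cf)=\infty$, Proposition \ref{crit1}
applies.
\end{proof}

\subsection{Proof of Theorem \ref{nec}}

Throughout this subsection $I(f)<\infty$, so that $\sum_kg_k<\infty$ by
\eqref{dyadic}. We construct a potential on the line, verify the two conditions of
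Proposition \ref{crit2}, and then add the remaining coordinates.

\subsubsection{Preliminaries}

The following function will be the rise from a hilltop of height $E$ to the next
one. For $E\ge4$ let
\[
\Delta(E):=8\sum_{k\ge0}g_k\min\{2^{-k}E,\,2^kE^{-1}\}^{1/4}.
\]

\begin{lemma}\label{Delta}
The function $\Delta$ has the following properties:
\begin{itemize}
\item[\rm(i)] $\Delta(E)^2\ge E^{3/2}/f(E/4)$;
\item[\rm(ii)] $E^{1/4}\Delta(E)$ is nondecreasing and $E^{-1/4}\Delta(E)$ is
nonincreasing;
\item[\rm(iii)] $\Delta(E)\to0$ as $E\to\infty$, and
$\int_4^\infty\Delta(E)E^{-1}\dd E<\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
If $2^{k+2}\le E<2^{k+3}$, the $k$th term alone gives
$\Delta(E)\ge8^{3/4}g_k\ge E^{3/4}f(E/4)^{-1/2}$. This is (i). Assertion (ii) holds
term by term. Assertion (iii) follows from dominated convergence and from
$\int_0^\infty\min\{y,1/y\}^{1/4}y^{-1}\dd y=8$.
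\end{proof}

Choose $E_0\ge200$ so that $\Delta\le1$ on $[E_0,\infty)$. Put
$\Delta_n=\Delta(E_n)$ and $E_{n+1}=E_n+\Delta_n$. The scales of velocity, time,
length and force for the $n$th crossing, and the relative size of the noise, are
\[
v_n:=\sqrt{E_n/2},\qquad h_n:=\frac{\Delta_n^2}{v_n^2},\qquad\ell_n:=v_nh_n,\qquad
F_n:=\frac{v_n}{h_n},\qquad\eps_n:=\frac{\sqrt{h_n}}{v_n}.
\]
They satisfy
\begin{equation}\label{rel}
F_n\ell_n=v_n^2,\qquad v_n^2\eps_n=\frac{h_n}{\eps_n}=\Delta_n,\qquad
\eps_n\ell_n=h_n^{3/2},\qquad\eps_n,h_n\le\frac1{100}.
\end{equation}

\begin{lemma}\label{scales}
We have $E_n\to\infty$. Moreover,
\begin{itemize}
\item[\rm(i)] $h_{n+1}\le h_n$, $F_n\le F_{n+1}\le\frac98F_n$ and
$F_n\le2^{-3/2}f(E_n/4)$;
\item[\rm(ii)] $\sum_nh_n<\infty$ and $\sum_n\ell_n=\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
Lemma \ref{Delta}(ii) gives $\Delta_n\ge cE_n^{-1/4}$, so $E_n\to\infty$. We have
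$h_n=2\Delta_n^2/E_n$ and $F_n=2^{-3/2}E_n^{3/2}/\Delta_n^2$. By Lemma
\ref{Delta}(ii), $h_n$ is nonincreasing and
\[
1\le F_{n+1}/F_n\le(E_{n+1}/E_n)^2\le(201/200)^2<9/8.
\]
The last bound in (i) is Lemma \ref{Delta}(i). Since $\Delta_n=E_{n+1}-E_n$, we also
have
\[
h_n=\frac{2\Delta_n}{E_n}(E_{n+1}-E_n)\le C\int_{E_n}^{E_{n+1}}\frac{\Delta(E)}E\dd E,
\qquad
\ell_n=\frac{\Delta_n}{v_n}(E_{n+1}-E_n)\ge c\int_{E_n}^{E_{n+1}}\frac{\mathrm{d}E}{E^{3/4}}.
\]
Summing over $n$ and using Lemma \ref{Delta}(iii) proves (ii).
\end{proof}

\subsubsection{The potential}

Define the hilltops $a_n$ and the launch points $c_n$ just beyond them by
\[
a_0:=0,\qquad a_{n+1}:=a_n+(2+\eps_n)\ell_n,\qquad c_n:=a_n+\eps_n\ell_n.
\]
Both sequences increase to infinity by Lemma \ref{scales}(ii). Let $\bar U$ be the
continuous piecewise linear function with $\bar U(0)=E_0$ and
\[
\bar U'=
\begin{cases}
-F_0&\text{on }(-\infty,0),\\
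-F_n&\text{on }(a_n,a_n+\ell_n),\\
F_n&\text{on }(a_n+\ell_n,a_{n+1}).
\end{cases}
\]
By \eqref{rel}, $\bar U(a_n)=E_n$ and $\bar U\ge E_n/2$ on $[a_n,a_{n+1}]$.

\begin{lemma}\label{pot}
There is a real analytic function $U$ on $\R$ such that, for all $n\ge0$,
\begin{itemize}
\item[\rm(i)] $|U-\bar U|\le\Delta_n$ and $|U'|\le\frac54F_n$ on $[a_n,c_{n+1}]$;
\item[\rm(ii)] $U'\le-F_n/2$ on $[a_n+\eps_n\ell_n/2,\,a_n+\ell_n/2]$;
\item[\rm(iii)] $|U-\bar U|\le1$ and $|U'|\le\frac54F_0$ on $(-\infty,0]$.
\end{itemize}
It satisfies $|U'|\le f(U)/2$ and $U(x)\ge\max\{1,c|x|\}$ for some $c>0$.
\end{lemma}

\begin{proof}
Round off each corner of $\bar U$ in a small neighbourhood, keeping the derivative
between the two adjacent slopes. By Lemma \ref{scales}(i), if the neighbourhoods are
small enough, we obtain a $C^1$ function $\hat U$ satisfying (i)--(iii) with
$\Delta_n/2$, $\frac98F_n$ and $-F_n$ in place of $\Delta_n$, $\frac54F_n$ and
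$-F_n/2$, and with $\hat U=\bar U$ on $(-\infty,0]$. Whitney's approximation theorem
\cite[Lemma 6]{Wh} states that for every $\hat U\in C^1(\R)$ and every continuous
$e:\R\to(0,\infty)$ there is a real analytic $U$ with
$|U-\hat U|+|U'-\hat U'|<e$. The intervals in (i)--(iii) form a locally finite
family, so a sufficiently small $e$ gives (i)--(iii).

On $[a_n,a_{n+1}]$ we have $U\ge E_n/2-1\ge E_n/4$. Hence, by Lemma \ref{scales}(i),
\[
|U'|\le\tfrac54\,2^{-3/2}f(E_n/4)\le f(U)/2.
\]
The same argument with $n=0$ applies on $(-\infty,0]$, where also
$U(x)\ge1+F_0|x|$. Finally, $a_{n+1}\le3v_n\sum_jh_j\le CE_n$, which gives the lower
bound for $x\ge0$.
\end{proof}

\subsubsection{Crossing one valley}

Let $U$ be as in Lemma \ref{pot}, and fix $\gamma\ge0$ and $\sigma>0$. Put
\[
\delta:=\frac1{200},\qquad
A:=\Big\{w\in C[0,15]:\sup_{0\le s\le15}|w(s)-24s|\le\delta\Big\},\qquad
\rho_n:=\frac{h_n^{1/4}}{v_n}+\gamma h_n.
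\]
By the support theorem for Wiener measure, $\mathbf{P}\{W^{0,1}\in A\}>0$. By
\eqref{rel}, we have $\rho_n^2/\eps_n\le2/v_n+2\gamma^2h_n\Delta_n\to0$ and
$h_n/\eps_n=\Delta_n\to0$. Also, $W$ is almost surely H\"older continuous of order
$1/3$ on $[0,2]$. Thus almost surely there is $n_1$ such that, for all $n\ge n_1$,
\begin{equation}\label{large}
\rho_n^2<\eps_n/2,\qquad3\gamma h_n\le\delta\eps_n,\qquad
\sup_{0\le u\le1}\osc[u,u+2h_n]\le h_n^{1/4}.
\end{equation}

Fix such a path, an index $n\ge n_1$, and a solution launched from $c_n$ at a time
$u\in[0,1]$. We omit the index $n$ from $v,h,\ell,\eps,\rho$, and rescale by setting
\[
X(s):=\frac{q(u+hs)-a_n}{\ell},\qquad\Psi(y):=\frac{U(a_n+\ell y)-E_n}{v^2},\qquad
y_+:=\frac{c_{n+1}-a_n}{\ell}.
\]
Then $X(0)=\eps$ and $P:=X'(0)\ge0$. The friction term in \eqref{sde} integrates to
a multiple of the displacement, and so
\begin{equation}\label{scaled}
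X'(s)=P-\int_0^s\Psi'(X(s'))\dd s'+\xi(s),
\end{equation}
where
\[
\xi(s):=\frac{W(u+hs)-W(u)}v-\gamma h\,(X(s)-\eps).
\]
Since $\eps_n\ell_n=h_n^{3/2}$ is nonincreasing, we have $2+\eps<y_+\le2+2\eps$. In
these units $\bar U$ equals $-y$ on $[0,1]$, equals $y-2$ on $[1,2+\eps]$, and is at
most $\eps$ on $[2+\eps,y_+]$. By Lemma \ref{pot}, $\Psi$ differs from it by at most
$\eps$ on $[0,y_+]$. Consequently,
\begin{gather}
|\Psi'|\le\tfrac54\ \text{ on }[0,y_+],\qquad
\Psi'\le-\tfrac12\ \text{ on }[\eps/2,1/2],\label{psi1}\\
\Psi(\eps)\ge-2\eps,\qquad
\Psi(y)\le2\eps-\tfrac18(2-y)^+\ \text{ for }y\in[1/4,y_+].\label{psi2}
\end{gather}
The solution cannot explode while $X$ remains in $[0,y_+]$.

The first lemma says that the solution goes down into the valley, whether or not
the noise is favourable.

\begin{lemma}\label{descent}
The function $X$ first reaches $1/2$ at a time $s_1<2$, and $X>\eps/2$ on $[0,s_1]$.
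\end{lemma}

\begin{proof}
As long as $s\le2$ and $X$ has stayed in $[\eps/2,1/2]$, we have $|\xi|\le\rho$ by
\eqref{large}. Then \eqref{scaled} and \eqref{psi1} give $X'(s)\ge s/2-\rho$, and so
\[
X(s)\ge\eps+s^2/4-\rho s\ge\eps-\rho^2>\eps/2.
\]
Thus $X$ cannot leave the interval through its lower endpoint. At $s=2$ the first
lower bound equals $\eps+1-2\rho>1/2$, so $X$ reaches $1/2$ before that time.
\end{proof}

The second lemma says that favourable noise carries the solution over the next
hill. On the event $A$ the noise acts almost like a constant force, whose work does
not depend on the speed of the crossing. For this reason we need no upper bound on
$P$.

\begin{lemma}\label{climb}
Suppose that $0\le t\le u\le t+2h$ and $W^{t,h}\in A$. Then $X$ reaches $y_+$ before
time $13$.
\end{lemma}

\begin{proof}
Let $s_2$ be the minimum of $13$ and the first time after $s_1$ at which
$X\in\{1/4,y_+\}$. By Lemma \ref{descent}, $X\in[\eps/2,y_+]$ on $[0,s_2]$. Put
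$r(s)=\xi(s)-24\eps s$. Since $[u,u+13h]\subset[t,t+15h]$ and $\sqrt h/v=\eps$, the
definition of $A$ and \eqref{large} give
\begin{equation}\label{rest}
|r|\le2\delta\eps+3\gamma h\le3\delta\eps\qquad\text{on }[0,s_2].
\end{equation}
Define
\[
Q:=X'-r,\qquad K:=\tfrac12Q^2+\Psi(X)-24\eps X.
\]
By \eqref{scaled}, $Q$ is $C^1$ and $Q'=24\eps-\Psi'(X)$. Hence
\[
K'=(\Psi'(X)-24\eps)\,r.
\]
By \eqref{psi1}, \eqref{rest} and $\eps\le1/100$, we have $|K'|\le6\delta\eps$ on
$[0,s_2]$. With the first bound in \eqref{psi2}, this shows that
\[
K\ge-2\eps-24\eps^2-78\delta\eps\ge-3\eps\qquad\text{on }[0,s_2].
\]
On $[s_1,s_2]$ we have $24\eps X\ge6\eps$, so the second bound in \eqref{psi2} yields
\begin{equation}\label{speed}
\tfrac12Q^2=K-\Psi(X)+24\eps X\ge\eps+\tfrac18(2-X)^+.
\end{equation}
In particular $|Q|\ge\sqrt{2\eps}>2|r|$ on this interval. Since $s_1$ is a first
passage time from below, $X'(s_1)\ge0$, and hence $Q(s_1)>0$. By continuity $Q>0$
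throughout $[s_1,s_2]$, and there $X'\ge Q/2>0$. So $X$ does not return to $1/4$,
and \eqref{speed} gives
\[
s_2-s_1\le\int_{1/2}^2\frac{4\dd y}{\sqrt{2-y}}+\frac{2(y_+-2)}{\sqrt{2\eps}}
\le8\sqrt{3/2}+2\sqrt{2\eps}<11.
\]
As $s_1<2$, we conclude that $s_2<13$ and $X(s_2)=y_+$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nec}]
First let $d=1$, and take $U$ from Lemma \ref{pot}. This potential satisfies the
required bounds and does not depend on $\gamma$ or $\sigma$. Its derivative is
bounded on every half-line $(-\infty,x]$. By Lemma \ref{scales},
$c_n\uparrow\infty$ and $\sum_nh_n<\infty$. Lemma \ref{descent} verifies condition
(i) of Proposition \ref{crit2}. Lemma \ref{climb} verifies condition (ii), because
$u+13h_n\le t+15h_n$. The assertion follows from that proposition.

For $d\ge2$ let
\[
U_d(q):=U(q_1)+\tfrac12f(1)\sqrt{1+q_2^2+\dots+q_d^2}.
\]
This function is real analytic, it is at least $\max\{1,c|q|\}$ for some $c>0$, and
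\[
|\nabla U_d(q)|\le\tfrac12f(U(q_1))+\tfrac12f(1)\le f(U_d(q)).
\]
The pair $(q_1,p_1)$ solves the one-dimensional equation with potential $U$, driven
by the first coordinate of $W$. The lifetime of the full solution is at most that of
this pair, which completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CES} D. Chemnitz, M. Engel and M. Scheutzow. Stochastic flows with strong
shear -- Part I: strong completeness and set attractors. arXiv:2610.06321, 2026.

\bibitem{CHJ} S. Cox, M. Hutzenthaler and A. Jentzen. Local Lipschitz continuity in
the initial value and strong completeness for nonlinear stochastic differential
equations. \emph{Mem. Amer. Math. Soc.} 296 (2024); arXiv:1309.5595.

\bibitem{CSS} M. Cranston, M. Scheutzow and D. Steinsaltz. Linear expansion of
isotropic Brownian flows. \emph{Electron. Comm. Probab.} 4 (1999), 91--101.

\bibitem{El} K. D. Elworthy. Stochastic dynamical systems and their flows. In
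\emph{Stochastic Analysis}, Academic Press, 1978, 79--95.

\bibitem{HM} D. P. Herzog and J. C. Mattingly. Ergodicity and Lyapunov functions for
Langevin dynamics with singular potentials. \emph{Comm. Pure Appl. Math.} 72 (2019),
2231--2255.

\bibitem{Kh} R. Khasminskii. \emph{Stochastic Stability of Differential Equations},
2nd ed. Springer, 2012.

\bibitem{Ku} H. Kunita. \emph{Stochastic Flows and Stochastic Differential
Equations}. Cambridge University Press, 1990.

\bibitem{LeS} M. Leimbach and M. Scheutzow. Blow-up of a stable stochastic
differential equation. \emph{J. Dynam. Differential Equations} 29 (2017), 345--353.

\bibitem{LeSt} T. Leli\`evre and G. Stoltz. Partial differential equations and
stochastic methods in molecular dynamics. \emph{Acta Numer.} 25 (2016), 681--880.

\bibitem{Li} X.-M. Li. Strong $p$-completeness of stochastic differential equations
and the existence of smooth flows on noncompact manifolds. \emph{Probab. Theory
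Related Fields} 100 (1994), 485--511.

\bibitem{LiS} X.-M. Li and M. Scheutzow. Lack of strong completeness for stochastic
flows. \emph{Ann. Probab.} 39 (2011), 1407--1421.

\bibitem{LY} X.-M. Li and K. Ying. Strong completeness of SDEs and non-explosion for
RDEs with coefficients having unbounded derivatives. arXiv:2502.08799, 2025.

\bibitem{Lit} J. E. Littlewood. Unbounded solutions of an equation
$\ddot y+g(y)=p(t)$, with $p(t)$ periodic and bounded, and $g(y)/y\to\infty$ as
$y\to\pm\infty$. \emph{J. London Math. Soc.} 41 (1966), 497--507.

\bibitem{LM} Y. Lu and J. C. Mattingly. Geometric ergodicity of Langevin dynamics
with Coulomb interactions. \emph{Nonlinearity} 33 (2020), 675--699.

\bibitem{Pav} G. A. Pavliotis. \emph{Stochastic Processes and Applications}.
Springer, 2014.

\bibitem{SS} M. Scheutzow and S. Schulze. Strong completeness and semi-flows for
stochastic differential equations with monotone drift. \emph{J. Math. Anal. Appl.}
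446 (2017), 1555--1570.

\bibitem{Wh} H. Whitney. Analytic extensions of differentiable functions defined in
closed sets. \emph{Trans. Amer. Math. Soc.} 36 (1934), 63--89.

\bibitem{Zh} X. Zhang. Stochastic flows and Bismut formulas for stochastic
Hamiltonian systems. \emph{Stochastic Process. Appl.} 120 (2010), 1929--1949.

\end{thebibliography}

\end{document}
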